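\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Average concavity and extremals in the spectral \\ fractional Hardy--Sobolev inequality: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\noindent
{\bf Abstract.} N.~Ustinov proved that the Hardy--Sobolev inequality for the Spectral Dirichlet Laplacian has an extremal function when the singularity lies at a point of average concavity of the boundary. We give a short proof under the same hypotheses. It uses neither decay estimates at individual points nor symmetry of the minimizer in the half-space.

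\medskip
\noindent
{\bf 2020 Mathematics Subject Classification:} 35R11, 49J10, 35A23}

\section{Introduction}
Let $n\geq 2$, $0<\sigma<s<1$, $2^*_\sigma:=\frac{2n}{n-2\sigma}$, and let $\Omega\subset\R^n$ be a bounded domain. This note concerns extremal functions for the inequality
\begin{equation}\label{HS}
\mathcal{S}^{Sp}_{s,\sigma}(\Omega)\,\||x|^{\sigma-s}u\|^2_{L_{2^*_\sigma}(\Omega)}\leq\langle(-\Delta)^s_{Sp}u,u\rangle,\qquad u\in\widetilde{\mathcal D}^s(\Omega),
\end{equation}
where $(-\Delta)^s_{Sp}$ is the $s$-th power of the Dirichlet Laplacian, $\widetilde{\mathcal D}^s(\Omega)$ is its form domain, and $\mathcal{S}^{Sp}_{s,\sigma}(\Omega)$ is the sharp constant. Since $2^*_\sigma<2^*_s$, compactness can be lost only at the origin. We take $0\in\partial\Omega$, and then the shape of the boundary matters.

For the ordinary Laplacian ($s=1$) the following is known.
\begin{itemize}
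\item Extremals exist in cones with vertex at the origin (Egnell \cite{Eg}).
\item In bounded domains they exist if the principal curvatures at the origin are negative and $n\geq4$ (Ghoussoub and Kang \cite{GK}). Negative mean curvature is already enough (Ghoussoub and Robert \cite{GR}; see also Chern and Lin \cite{CL}).
\item Demyanov and Nazarov \cite{DN} replaced curvature by \textit{average concavity}, which makes sense for $\mathcal C^1$ boundaries, and covered all $n\geq2$.
\end{itemize}
For $s\in(0,1)$, the whole space is treated in \cite{Ya}, and the half-space with the restricted fractional Laplacian in \cite{MN1}. The counterpart of \cite{DN} for (\ref{HS}) is due to Ustinov \cite[Theorem 3]{Us}, whose proof is the only one we know. He constructs a minimizer in the half-space and symmetrizes it. He then obtains sharp pointwise bounds for it from a level set argument, the Kelvin transform, Green function estimates and an iteration. Finally he expands the energy of a trial function term by term.

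\medskip

We reprove Ustinov's theorem in full (Theorem \ref{main} below). As in \cite{DN,Us}, the trial function is a half-space minimizer $W$, bent along the boundary and cut off. The rest of the argument is shortened as follows.
\begin{itemize}
\item A single blow-up argument produces $W$ and identifies the energy threshold. It rescales by the concentration function of Lions \cite{Li}, much as Fall, Minlend and Thiam \cite{FMT} do for a trace inequality.
\item One weighted energy estimate, obtained by Agmon's method \cite{Ag}, replaces all the pointwise bounds. The constant in a Hardy inequality gives exactly the range of exponents in \cite{Us}.
\item Jensen's inequality bounds the effect of bending by a linear term plus a quadratic term, with no remainder. The linear term is Hadamard's domain variation. Its sign follows from the minimality of $W$ and from Rellich's identity \cite{Re}, which we need only where $W$ is smooth.
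\item Averaging over rotations of the domain replaces the symmetry of $W$.
\end{itemize}
These tools are classical, and our contribution is their combination. No result of \cite{DN} or \cite{Us} is used. We do not recover the pointwise bounds or the non-existence results of \cite{Us}.

Sec.~2 passes to the extension problem. In Sec.~3 we construct $W$, and in Sec.~4 we state and prove the theorem. The two estimates used in that proof are established in Secs.~5 and 6.

\medskip

\textbf{Notation}: $x=(x',x_n)\in\R^n$, $X=(x,t)\in\R^n\times[0,\infty)$, $\R^n_+=\{x_n>0\}$, and $\mathbb B_r\subset\R^n$ is the ball of radius $r$ centered at the origin. We put
\[
p:=2^*_\sigma>2,\qquad b:=(s-\sigma)p,\qquad N:=n+2-2s>2,\qquad d\nu:=t^{1-2s}\,dx\,dt .
\]
Integrals in $dx$ are taken over $\{t=0\}$. Constants $C$ never depend on the parameters $\eps$, $k$, $A$ below.

\section{Preliminaries}
For a function $v(X)$ put
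\[
\E[v]:=\int|\nabla v|^2\,d\nu,\qquad \|v\|:=\Bigl(\int|x|^{-b}|v(x,0)|^p\,dx\Bigr)^{1/p}.
\]
For an open set $G\subset\R^n$, let $\W(G)$ be the completion of $\mathcal C_0^\infty(G\times[0,\infty))$ in the norm $\E^{1/2}$. Extending by zero, we regard it as a subspace of $\W:=\W(\R^n)$. We quote three standard facts, in which $C_s>0$ depends only on $s$.

\begin{prop}\label{known}
\begin{enumerate}
\item The trace $u=v(\cdot,0)$ of $v\in\W$ satisfies $\langle(-\Delta)^su,u\rangle\leq C_s\E[v]$, see \cite{CS}. Consequently $\|v\|^2\leq C\E[v]$ by the Hardy--Sobolev inequality in $\R^n$ \cite{Il}, and the trace operator $\W\to L_{p,loc}(\R^n)$ is compact, since $p<2^*_s$.
\item For bounded $\Omega$, the traces of functions in $\W(\Omega)$ form the space $\widetilde{\mathcal D}^s(\Omega)$, and \cite{ST}, \cite[Sec.~2]{CDDS}
\[
\langle(-\Delta)^s_{Sp}u,u\rangle=C_s\min\{\E[v] : v\in\W(\Omega),\ v(\cdot,0)=u\}.
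\]
\item If $u\in\widetilde{\mathcal D}^s(\Omega)$, $u\not\equiv0$ and $(-\Delta)^s_{Sp}u\geq0$, then $u>0$ in $\Omega$, see \cite[Sec.~2]{CDDS}, \cite{MN2}.
\end{enumerate}
\end{prop}
\noindent Part 2 comes from the eigenfunction expansion and needs no smoothness of $\partial\Omega$. Define
\[
\Lambda(G):=\inf\{\E[v] : v\in\W(G),\ \|v\|=1\}>0 .
\]
Then $\mathcal S^{Sp}_{s,\sigma}(\Omega)=C_s\Lambda(\Omega)$, and the trace of a minimizer for $\Lambda(\Omega)$ is extremal in (\ref{HS}). Rotations in $x$ and the dilations $v\mapsto r^{\frac{n-2s}2}v(rX)$ preserve both $\E[v]$ and $\|v\|$. So $\Lambda(G)$ does not change when $G$ is rotated or dilated about the origin.

The next lemma is also known; for inequalities of this type see \cite{BCM,CMN}. We include the proof because the constant $4/N^2$ is essential.

\begin{lemma}\label{hardy}
We have $\int|X|^{-2}v^2\,d\nu\leq\frac4{(N-2)^2}\E[v]$ for $v\in\W$, and
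\begin{equation}\label{H}
\int\frac{v^2}{|X|^2}\,d\nu\leq\frac4{N^2}\,\E[v]\qquad\mbox{for } v\in\W(\R^n_+).
\end{equation}
The embedding $\W\hookrightarrow L_2(\{|X|<R\},d\nu)$ is compact for every $R$.
\end{lemma}
\begin{proof}
Let $j=0$ for the first inequality and $j=1$ for the second. Put $a=\frac N2-1+j$ and $B=j\,e_n/x_n-aX/|X|^2$. Then
\[
t^{2s-1}\dv(t^{1-2s}B)+|B|^2=\frac{j^2-j}{x_n^2}+\frac{a^2-a(N-2+2j)}{|X|^2}=-\frac{a^2}{|X|^2}.
\]
The field $t^{1-2s}B$ has no flux through $\{t=0\}$ or, since $N>2$, out of the origin. For a test function $v$, integration by parts therefore gives
\[
0\leq\int|\nabla v-vB|^2\,d\nu=\E[v]-a^2\int|X|^{-2}v^2\,d\nu .
\]
Next, $|v(x,t)-v(x,0)|^2\leq\frac{t^{2s}}{2s}\int_0^\infty z^{1-2s}|\partial_zv(x,z)|^2dz$. So for $\delta<1$ the integral of $v^2\,d\nu$ over $\{|X|<R,\ t<\delta\}$ is at most $C(R)\delta^{2-2s}\E[v]$. On $\{t>\delta\}$ the usual compact embedding applies.
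\end{proof}

The usual approximation arguments now show that $\W(G)$ is stable under $v\mapsto|v|$ and under multiplication by bounded Lipschitz functions with compactly supported gradient. Also, a function in $\W$ that vanishes for $x_n<0$ belongs to $\W(\R^n_+)$: translate it, cut it off and mollify.

\section{The minimizer in $\R^n_+$}
From now on $\Omega$ is a bounded domain such that, for some $r_0>0$,
\begin{equation}\label{graph}
\Omega\cap\mathbb B_{r_0}=\{x_n>F(x')\}\cap\mathbb B_{r_0},\qquad F\in\mathcal C^1,\quad F(0)=0,\quad\nabla F(0)=0 .
\end{equation}
We write $\Lambda:=\Lambda(\Omega)$ and $Q[v]:=\E[v]-\Lambda\|v\|^2$. Thus $Q\geq0$ on $\W(G)$ whenever $G$ is a rotated and dilated copy of $\Omega$.

\begin{lemma}\label{alt}
If $\Lambda$ is not attained in $\W(\Omega)$, then $\Lambda(\R^n_+)=\Lambda$, and there is $W\in\W(\R^n_+)$ with $W\geq0$, $\|W\|=1$, $\E[W]=\Lambda$ and
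\begin{equation}\label{EL}
\int\nabla W\cdot\nabla\zeta\,d\nu=\Lambda\int|x|^{-b}W^{p-1}\zeta\,dx\qquad\mbox{for all }\zeta\in\W(\R^n_+).
\end{equation}
\end{lemma}
\begin{proof}
1. \textit{A nonzero weak limit is a minimizer.} Consider either $\Omega_k=G=\Omega$, or $\Omega_k=r_k^{-1}\Omega$ with $r_k\to0$ and $G=\R^n_+$. Suppose that
\[
0\leq v_k\in\W(\Omega_k),\qquad\|v_k\|=1,\qquad\E[v_k]\to\Lambda,\qquad v_k\rightharpoonup v\ \mbox{ in }\W .
\]
In the second case (\ref{graph}) shows that $v=0$ for $x_n<0$. So $v\in\W(G)$ in both cases. Any $\zeta\in\mathcal C_0^\infty(G\times[0,\infty))$ belongs to $\W(\Omega_k)$ for large $k$. Hence $\Lambda(G)\geq\Lambda$ and, by convexity of $\|\cdot\|^2$, for every $\lambda\in\R$ and large $k$
\[
0\leq Q[v_k+\lambda\zeta]\leq Q[v_k]+2\lambda\Bigl(\int\nabla v_k\cdot\nabla\zeta\,d\nu-\Lambda\int|x|^{-b}v_k^{p-1}\zeta\,dx\Bigr)+\lambda^2\E[\zeta].
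\]
Let $k\to\infty$, using the compactness of the trace, and then let $\lambda\to\pm0$. We find that $v$ satisfies the identity in (\ref{EL}) for these $\zeta$, and by density for all $\zeta\in\W(G)$. The choice $\zeta=v$ gives
\[
\Lambda\|v\|^2\leq\Lambda(G)\|v\|^2\leq\E[v]=\Lambda\|v\|^p .
\]
Recall that $\|v\|\leq1$ and $p>2$. So if $v\neq0$, then $\|v\|=1$ and $\E[v]=\Lambda(G)=\Lambda$.

2. \textit{Rescaling.} Take a nonnegative, normalized, weakly convergent minimizing sequence in $\W(\Omega)$. Its limit is zero by Step 1, so its traces tend to zero in $L_p(\Omega)$. Choose $r_k$ so that $\mathbb B_{r_k}$ carries one half of the integral defining $\|v_k\|^p$. Then $r_k\to0$. After a dilation we have a sequence as in the second case of Step 1, with
\[
\int_{|x|<1}|x|^{-b}v_k^p\,dx=\int_{|x|>1}|x|^{-b}v_k^p\,dx=\frac12 .
\]
Pass to a weakly convergent subsequence. It remains to show that its limit $W$ is nonzero.

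Suppose that $W=0$. Take smooth $\eta_1,\eta_2$ with $\eta_1^2+\eta_2^2=1$, $\eta_1=1$ for $|X|\leq1$ and $\eta_2=1$ for $|X|\geq2$. Compactness of the trace gives $\|\eta_iv_k\|^p\geq\frac12-o(1)$ for $i=1,2$. By Lemma \ref{hardy},
\[
2^{1-2/p}\Lambda-o(1)\leq\sum_i\E[\eta_iv_k]=\E[v_k]+\sum_i\int v_k^2|\nabla\eta_i|^2\,d\nu=\Lambda+o(1).
\]
This is impossible, since $p>2$.
\end{proof}

With $W$ we associate two measures:
\[
d\mu:=|x|^{-b}W^p\,dx\quad\mbox{on }\{t=0\},\qquad dm:=\Bigl(|\nabla W|^2+\frac{W^2}{|X|^2}\Bigr)d\nu+d\mu .
\]
Here $\mu$ is a probability measure, and $m$ is finite by (\ref{H}). All we need to know about the decay of $W$ is the following lemma, proved in Sec.~5.

\begin{lemma}\label{decay}
$\int|X|^\beta\,dm<\infty$ for every $\beta\in(0,N)$.
\end{lemma}

\section{Attainability of $\mathcal S^{Sp}_{s,\sigma}(\Omega)$}
Let $f(\tau)$ and $f_2(\tau)$ be the mean values of $F$ and $|\nabla F|^2$ over the sphere $|x'|=\tau$ (two points if $n=2$). The hypotheses of \cite{Us} are average concavity, regular variation and a bound on the gradient:
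\begin{gather}
f(\tau)<0\quad\mbox{for small }\tau>0;\label{A1}\\
\lim_{\tau\to0}\frac{f(d\tau)}{f(\tau)}=d^\alpha\quad\mbox{for all }d>0,\quad\mbox{where }1\leq\alpha<n-2s+3;\label{A2}\\
\lim_{\tau\to0}\frac{\tau f_2(\tau)}{f(\tau)}=0.\label{A3}
\end{gather}

\begin{theorem}[Ustinov]\label{main}
Let $\Omega$ be a bounded domain satisfying (\ref{graph}) and (\ref{A1})--(\ref{A3}). Then $\mathcal S^{Sp}_{s,\sigma}(\Omega)$ is attained, and the equation $(-\Delta)^s_{Sp}u=|x|^{(\sigma-s)2^*_\sigma}u^{2^*_\sigma-1}$ has a positive solution $u\in\widetilde{\mathcal D}^s(\Omega)$.
\end{theorem}

We first describe the trial functions, with $W$ as in Lemma \ref{alt}. Call a $\mathcal C^1$ function $\phi=\phi(x',t)$ a \textbf{profile} if its gradient is bounded and $\phi(0,0)=0$. The shear $X\mapsto X+\phi e_n$ is a bi-Lipschitz map that fixes the origin and preserves $d\nu$ and $dx$. Therefore
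\[
v_\phi(X):=v(X-\phi(x',t)e_n)
\]
defines a bounded operator in $\W$. Fix a smooth $\eta$ with $0\leq\eta\leq1$, $\eta=1$ for $|X|\leq1$ and $\eta=0$ for $|X|\geq2$. Put $W^R(X):=\eta(X/R)W(X)$ and $W^R_\phi:=(W^R)_\phi$. We need one linear and one quadratic functional of the profile:
\begin{align*}
L[\phi]&:=-2\int\partial_nW\,\nabla\phi\cdot\nabla W\,d\nu+2(s-\sigma)\Lambda\int\frac{x_n\phi}{|x|^2}\,d\mu,\\
M[\phi]&:=\int(\partial_nW)^2|\nabla\phi|^2\,d\nu+(s-\sigma)\Lambda\int\frac{\phi^2}{|x|^2}\,d\mu .
\end{align*}
Both are finite, since $|\phi(x',0)|\leq|x'|\sup|\nabla\phi|$. The next lemma is proved in Sec.~6.

\begin{lemma}\label{bend}
\begin{enumerate}
\item For every profile with $|\nabla\phi|\leq K$ and every $R>0$,
\begin{equation}\label{trial}
Q[W^R_\phi]\leq L[\phi]+M[\phi]+C(K)\,m(\{|X|>R\}).
\end{equation}
\item There is a continuous function $\kappa>0$ on $\R^{n-1}$ such that, for every nonnegative $\psi\in\mathcal C^1_0(\R^{n-1})$ with $\psi(0)=0$,
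\begin{equation}\label{sign}
L[\psi]\geq\int_{\R^{n-1}}\psi\kappa\,dx'.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
It suffices to show that $\Lambda$ is attained. Indeed, the minimizer can then be taken nonnegative. A multiple of its trace solves the equation and is positive by Proposition \ref{known}. So assume that $\Lambda$ is not attained, and let $W$ be given by Lemma \ref{alt}.

1. \textit{Normalization.} Put $g(\tau):=-f(\tau)/\tau$ and $g(0):=0$. This function is continuous by (\ref{graph}). Fix $\beta$ with $\alpha-1<\beta<N$. By (\ref{A1}) and (\ref{A2}),
\begin{equation}\label{doubling}
0\leq g(2\tau)\leq2^\beta g(\tau)
\end{equation}
for small $\tau$. Multiply $F$ by a smooth, radial, nonincreasing cut-off function that equals $1$ near the origin and has small support, and decrease $r_0$. This preserves the hypotheses. Now $F\in\mathcal C_0^1(\R^{n-1})$, and (\ref{doubling}) holds for all $\tau\geq0$. Let $K:=\max|\nabla F|$ and fix $\delta>0$ with $2(1+K)\delta<r_0$.

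2. \textit{Averaging over rotations.} For $\eps>0$ and $A\in O(n-1)$ put $\phi_A(x'):=\eps^{-1}F(\eps Ax')$, so that $|\nabla\phi_A|\leq K$. The domain $\{x:\eps(Ax',x_n)\in\Omega\}$ is a rotated and dilated copy of $\Omega$. It coincides with $\{x_n>\phi_A(x')\}$ in $\mathbb B_{r_0/\eps}$. By the choice of $\delta$, the function $W^{\delta/\eps}_{\phi_A}$ belongs to the space $\W$ of this domain, so $Q$ is nonnegative on it. Thus (\ref{trial}) gives
\begin{equation}\label{each}
L[-\phi_A]\leq M[\phi_A]+C\,m(\{\eps|X|>\delta\}).
\end{equation}
We integrate (\ref{each}) with respect to the Haar probability measure $dA$. On the left we use the linearity of $L$ and (\ref{sign}): the average of $-\phi_A$ is $-\eps^{-1}f(\eps|x'|)$, which is a nonnegative $\mathcal C^1_0$ function of $x'$ vanishing at the origin. On the right we use
\[
\int|\nabla\phi_A(x')|^2\,dA=f_2(\eps|x'|),\qquad
\int\frac{\phi_A^2(x')}{|x'|^2}\,dA\leq\int_0^1f_2(\lambda\eps|x'|)\,d\lambda .
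\]
The second formula is the Cauchy--Schwarz inequality for $\phi_A(x')=\int_0^1x'\cdot\nabla\phi_A(\lambda x')\,d\lambda$. We obtain, for all $\eps>0$,
\begin{equation}\label{key}
\int_{\R^{n-1}}\frac{-f(\eps|x'|)}{\eps}\,\kappa\,dx'\leq C\int h(\eps|X|)\,dm,\qquad h(\tau):=\max_{[0,\tau]}f_2+\mathbf 1_{(\delta,\infty)}(\tau).
\end{equation}

3. \textit{Choice of scales.} Let $g_*(\tau):=\max_{[0,\tau]}g$. By (\ref{A3}), $h(\tau)/g_*(\tau)\to0$ as $\tau\to0$. This ratio is bounded on $(0,\infty)$, because $h$ is bounded and $g_*$ is positive and nondecreasing there. The function $g_*$ also satisfies (\ref{doubling}), and iteration gives $g_*(\eps\tau)\leq2^\beta(1+\tau^\beta)g_*(\eps)$ for all $\eps,\tau>0$. Lemma \ref{decay} and dominated convergence now yield
\[
\int\frac{h(\eps|X|)}{g_*(\eps)}\,dm\leq2^\beta\int\frac{h(\eps|X|)}{g_*(\eps|X|)}\,(1+|X|^\beta)\,dm\longrightarrow0\qquad\mbox{as }\eps\to0 .
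\]
Let $\eps_k$ be a maximum point of $g$ on $[0,1/k]$. Then $\eps_k>0$ and $g_*(\eps_k)=g(\eps_k)=-f(\eps_k)/\eps_k$. Divide (\ref{key}) with $\eps=\eps_k$ by this number. Fatou's lemma and (\ref{A2}) give
\[
0<\int_{\R^{n-1}}|x'|^\alpha\kappa\,dx'\leq\liminf_{k\to\infty}\int_{\R^{n-1}}\frac{f(\eps_k|x'|)}{f(\eps_k)}\,\kappa\,dx'=0,
\]
a contradiction.
\end{proof}

\section{Energy estimate for $W$}
\begin{proof}[\textbf{Proof of Lemma \ref{decay}}]
Since $\beta<N$, we can fix $R$ so large that
\[
\gamma:=\Bigl(\frac\beta N\Bigr)^2+\mu(\{|x|>R\})^{1-2/p}<1 .
\]
For $k>1$ put $\rho:=\bigl(\min\{k,\max\{1,|X|/R\}\}\bigr)^{\beta/2}$, so that $|\nabla\rho|\leq\frac\beta2\rho/|X|$. Equation (\ref{EL}) with $\zeta=\rho^2W$ reads
\[
\E[\rho W]=\int W^2|\nabla\rho|^2\,d\nu+\Lambda\int\rho^2\,d\mu .
\]
By (\ref{H}), the first term on the right is at most $(\beta/N)^2\E[\rho W]$. For the second, note that $\rho=1$ in $\{|X|\leq R\}$ and $\int\rho^p\,d\mu=\|\rho W\|^p$. H\"older's inequality bounds this term by
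\[
\Lambda+\mu(\{|x|>R\})^{1-2/p}\Lambda\|\rho W\|^2\leq\Lambda+\mu(\{|x|>R\})^{1-2/p}\E[\rho W].
\]
Hence $\E[\rho W]\leq\Lambda/(1-\gamma)$. We have $\rho|\nabla W|\leq|\nabla(\rho W)|+\frac\beta2\rho W/|X|$ and $\int\rho^2d\mu\leq\|\rho W\|^2$. So (\ref{H}) gives $\int\rho^2\,dm\leq C\E[\rho W]\leq C$. Now let $k\to\infty$.
\end{proof}

\section{Estimate of the trial function and derivation of (\ref{trial}), (\ref{sign})}
\begin{proof}[\textbf{Proof of Lemma \ref{bend}}]
1. Changing variables by the shear, we get
\[
\E[W_\phi]=\int|\nabla W-\partial_nW\,\nabla\phi|^2\,d\nu,\qquad
\|W_\phi\|^p=\int(1+q)^{-b/2}\,d\mu,
\]
where
\[
1+q:=\frac{|x+\phi e_n|^2}{|x|^2}=1+\frac{2x_n\phi+\phi^2}{|x|^2}\in[(1+K)^{-2},(1+K)^2].
\]
Jensen's and Bernoulli's inequalities, with $b/p=s-\sigma$, give
\[
\|W_\phi\|^2\geq\Bigl(1+\int q\,d\mu\Bigr)^{-(s-\sigma)}\geq1-(s-\sigma)\int q\,d\mu .
\]
Expanding the square in $\E[W_\phi]$ and using $\E[W]=\Lambda$, we arrive at
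\begin{equation}\label{shear}
Q[W_\phi]\leq L[\phi]+M[\phi].
\end{equation}

It remains to insert the cut-off. We have $W^R=W$ for $|X|\leq R$ and $|\nabla W^R|\leq|\nabla W|+CW/|X|$ everywhere. The same change of variables shows that
\[
\E[W^R_\phi]-\E[W_\phi]\leq C(K)\,m(\{|X|>R\}).
\]
Since $\|W^R_\phi\|\leq\|W_\phi\|$ and $\|W_\phi\|^p\geq(1+K)^{-b}$, we also have
\[
\|W_\phi\|^2-\|W^R_\phi\|^2\leq\|W_\phi\|^{2-p}\bigl(\|W_\phi\|^p-\|W^R_\phi\|^p\bigr)\leq C(K)\,\mu(\{|x|>R\}).
\]
Together with (\ref{shear}), these inequalities prove (\ref{trial}).

2. First, $L[\phi]\geq0$ for every nonnegative profile. Indeed, for $\lambda>0$ the function $W_{\lambda\phi}$ vanishes for $x_n<0$, so it belongs to $\W(\R^n_+)$. As $\Lambda(\R^n_+)=\Lambda$, inequality (\ref{shear}) gives $0\leq\lambda L[\phi]+\lambda^2M[\phi]$, and we let $\lambda\to0$.

Fix $\theta\in\mathcal C_0^\infty(0,\infty)$ with $0\leq\theta\leq1$, $\theta\not\equiv0$, and put $\zeta:=\theta(t)\psi(x')$. The profile $\psi-\zeta$ is nonnegative, so $L[\psi]\geq L[\zeta]$. The point of this step is that $\zeta$ is supported away from $t=0$.

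By (\ref{EL}), $W$ solves $\dv(t^{1-2s}\nabla W)=0$ in $\{x_n>0,\ t>0\}$ and vanishes on the wall $\{x_n=0,\ t>0\}$. The equation is elliptic with smooth coefficients for $t>0$, so $W$ is smooth up to the wall. Since $W\geq0$ and $W\not\equiv0$, the strong maximum principle and Hopf's lemma give $\partial_nW>0$ on the wall. As $\partial_n\zeta=0$, we have Rellich's identity
\[
\dv\Bigl(t^{1-2s}\zeta\bigl(2\partial_nW\,\nabla W-|\nabla W|^2e_n\bigr)\Bigr)=2t^{1-2s}\partial_nW\,\nabla\zeta\cdot\nabla W .
\]
Integrate it over $\{0<x_n<T\}$. The flux through $\{x_n=T\}$ tends to zero along a sequence $T\to\infty$, because $\E[W]<\infty$. The $\mu$-integral in $L[\zeta]$ vanishes. Hence
\[
L[\zeta]=\int_{\R^{n-1}}\psi\kappa\,dx',\qquad\kappa(x'):=\int_0^\infty\theta(t)\,t^{1-2s}\bigl(\partial_nW(x',0,t)\bigr)^2\,dt>0,
\]
and (\ref{sign}) follows.
\end{proof}

\end{document}
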